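# Faster Algorithms for Constrained Boundary Labeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depian, Nöllenburg, Terziadis and Wallinger solve one-sided boundary labeling with grouping and ordering constraints in $O(n^4m^3\log m)$ time for $n$ sites and $m$ fixed candidates, and in $O(n^{10}\log n)$ time for sliding labels of uniform height. We improve the first bound to $O(n^2m^3)$, and to $O(nm^3)$ for uniform heights. We improve the second to $O(n^7)$, and to $O(n^5)$ for feasibility. The main tool is a local test for consecutiveness in a Cartesian tree. We also answer questions from their paper. The sliding problem with arbitrary heights has a pseudo-polynomial algorithm. The two-sided problem with fixed candidates is polynomial for arbitrary groups, but NP-complete for ordering constraints alone.

## 1. Problem and results

We use the model of [1]. There are $n$ *sites* in a box, with distinct $x$-coordinates and distinct $y$-coordinates. Number them $1,\dots,n$ from left to right. Site $i$ has ordinate $y_i$ and a label of height $h_i>0$.

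A *labeling* gives each site a *port* on the right side of the box, or on either vertical side in the two-sided problem. The label of $i$ is centred at its port, whose ordinate is $p_i$. The *leader* of $i$ runs vertically from the site to height $p_i$, and then horizontally to the port. Ports are chosen either from a sorted set $C$ of $m\ge n$ *fixed candidates*, or anywhere on the side $[0,H]$ (*sliding*). A labeling is *planar* if its leaders are pairwise disjoint and its labels do not overlap. Labels may touch.

There are two kinds of constraints.

- For each *group* $G$ in a family $\Gamma$ of nonempty sets of sites, the labels of $G$ must be consecutive on one side. Groups may overlap.
- For each pair $i\preccurlyeq j$ of a partial order, we need $p_i\ge p_j$ if both labels are on the same side.

A planar labeling that satisfies the constraints is *admissible*. We seek one that minimizes the sum of the leader costs $f$. *Feasibility* asks only whether one exists.

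For fixed candidates, $f$ is any function that can be evaluated in constant time, and the value $\infty$ forbids a leader. For sliding ports, $f$ is the length or the number of bends. As in [1], we then require a clearance $|p_i-y_j|\ge\gamma$ for $i<j$, where $\gamma>0$ is given; otherwise the minimum length need not be attained.

Let $d\le n$ be the number of distinct label heights. All time bounds are for the real RAM and omit the additive input term $\sum_{G\in\Gamma}|G|$.

### Previous results

The best bounds we know of are those of [1].

| Setting | Previous [1] | This paper |
|---|---|---|
| One side, fixed, arbitrary heights | $O(n^4m^3\log m)$ | $O(n^2m^3)$ |
| One side, fixed, uniform heights | $O(n^4m^3\log m)$ | $O(nm^3)$ |
| The same with $m=n$ | $O(n^7\log n)$ | $O(n^3)$ |
| One side, sliding, uniform heights | $O(n^{10}\log n)$ | $O(n^7)$; feasibility $O(n^5)$ |
| One side, sliding, arbitrary heights | weakly NP-hard; strong hardness open | pseudo-polynomial |
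| Two sides, fixed, groups only | open, even for disjoint groups | $O(n^3m^3)$ |
| Two sides, fixed, with ordering | NP-complete, using overlapping groups | NP-complete without groups |

The proof in [1] gives the slightly sharper bound $O(n^2m^3(n+q+\log m))$ for $q$ ordering constraints. We improve on that too, by a factor of at least $n$ in general and at least $n^2$ for uniform heights.

For $m=n$ and uniform heights, our bound matches the $O(n^3)$ bound of Benkert et al. [2] for general costs *without* constraints. This case includes testing whether a geophylogeny has a crossing-free drawing with these leaders. Klawitter et al. [3] do that in $O(n^6)$ time, and Depian, van Dijk and Nöllenburg [4] recently gave an $O(n^5)$ algorithm for the straight-leader version.

### New results

**Theorem 1 (one side, fixed candidates).**

- **(a)** An optimal admissible labeling can be found in $O(dnm^3)$ time and $O(dnm^2)$ working space.
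- **(b)** If $d=1$, it can also be found in $O((m-n+1)m^3)$ time.
- **(c)** Feasibility can be decided in $O(dn^3m)$ time.
- **(d)** Suppose the $(\min,+)$ product of $g\times g$ matrices with polynomially bounded integer entries takes $O(g^{3-\varepsilon})$ time, where $0<\varepsilon\le1$. If $d=1$ and the finite costs are polynomially bounded integers, then $O(nm^{3-\varepsilon/(1+\varepsilon)})$ time suffices.

The subcubic all-pairs shortest paths algorithm in the recent preprint [5] supplies such an $\varepsilon$. Nothing else here depends on [5].

**Theorem 2 (one side, sliding).**

- **(a)** For constant $d$, optimization takes $O(n^{3d+4})$ time and feasibility takes $O(n^{d+4})$ time.
- **(b)** If $H$ and all $y_i,h_i$ are integers, optimization takes $O(n^2H^3)$ time and feasibility takes $O(n^4H)$ time.

For feasibility and for bends, these bounds also hold without the clearance requirement.

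**Theorem 3 (two sides, groups).** The two-sided problem with fixed candidates, arbitrary heights and arbitrary groups can be solved in $O(n^3m^3)$ time if there are no ordering constraints. The same holds if every ordering constraint relates two members of a common group.

**Theorem 4 (two sides, ordering).** Two-sided feasibility is NP-complete for fixed candidates, uniform heights and $\Gamma=\emptyset$. This remains true in the variant proposed in [1] in which $i\preccurlyeq j$ requires $p_i\ge p_j$ regardless of sides.

## 2. The constraints are local

In Sections 2–4 all ports are on the right, and $f(i,c)$ is the cost of giving site $i$ the port $c$.

For $i<j$, the leaders of $i$ and $j$ meet exactly when $p_i$ lies in the closed interval between $y_j$ and $p_j$. So the leaders are pairwise disjoint if and only if

> **(P)** for all $i<j$, the numbers $y_j$ and $p_j$ lie strictly on the same side of $p_i$.

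In a planar labeling, therefore, $p_i$ alone determines the relative order of $i$ and $j$ for every $j>i$. An ordering constraint only restricts the port of its left site.

Groups need more work. The *word* of a labeling lists the sites by increasing port. Its *Cartesian tree* has the smallest site as root. The lower and upper subtrees are defined recursively from the subwords before and after the root. The subtree $X_r$ of a node $r$ is an interval of the word. The parent of $r$ is adjacent to this interval and is smaller than all its elements.

Write $\chi_G$ for the indicator function of $G$. For $t<r$ define

$$
\begin{aligned}
\mathrm{Near}(t,r)&=\{s>r:\ \exists G\in\Gamma,\ \min G\le t,\ \chi_G(s)=\chi_G(t)\ne\chi_G(r)\},\\
\mathrm{Far}(t,r)&=\{s>r:\ \exists G\in\Gamma,\ \min G\le t,\ \chi_G(r)=\chi_G(t)\ne\chi_G(s)\}.
\end{aligned}
$$

These sets do not depend on the word. Both are empty for the dummy value $t=0$.

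**Lemma 5.** All groups are intervals of a word if and only if the following hold.

- **(G1)** For every group $G$ and every $i<\min G$, all members of $G$ are on the same side of $i$.
- **(G2)** For every node $r$ with parent $t$, the descendants of $r$ in $\mathrm{Near}(t,r)$ are on the same side of $r$ as $t$, and those in $\mathrm{Far}(t,r)$ are on the opposite side.

*Proof.* Suppose all groups are intervals. Then (G1) is immediate.

For (G2), let $s$ be a descendant of $r$. Let $G$ be a group with $\min G\le t$ that contains exactly one of $r,s$. The interval $G$ meets $X_r$, does not contain $X_r$, and contains $\min G\notin X_r$. So it extends beyond $X_r$ at exactly one end. This is the end adjacent to $t$ if and only if $t\in G$. Hence, of $r$ and $s$, the one whose value of $\chi_G$ equals $\chi_G(t)$ is nearer to $t$. This is (G2).

Conversely, assume (G1) and (G2). Fix a group $G$ and let $g=\min G$. Applying (G1) to the proper ancestors of $g$ gives $G\subseteq X_g$.

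Call a proper descendant $r$ of $g$, with parent $t$, *good* if either $t\in G$ and $t$ is below $r$, or $t\notin G$ and $t$ is above $r$. We claim that $G\cap X_r$ is a prefix of $X_r$ for every good $r$.

We have $\min G\le t$. In both cases of the definition, (G2) says the following: if $s$ is a descendant of $r$ and exactly one of $r,s$ is in $G$, then the member of $G$ is the lower of the two. Consequently:

- If $r\in G$, its lower subtree lies in $G$, and its upper child (if any) is good.
- If $r\notin G$, its upper subtree avoids $G$, and its lower child (if any) is good.

The claim follows by induction on $|X_r|$.

The upper child of $g$, if it exists, is good. So $G$ meets the upper subtree of $g$ in a prefix. By symmetry it meets the lower subtree in a suffix. Hence $G$ is an interval. ∎

A subtree is bounded by up to two sites, and the dynamic program of [1] remembers both. Condition (G2) mentions only one of them, the parent. We will also see that it merely confines the port of $r$ to an interval. These two facts give the speed-up.

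### Preprocessing

The following steps take $O(n^2m)$ time.

The algorithm of Booth and Lueker [6] finds, in linear time, an order $\pi$ in which all groups are intervals, or reports that none exists. In the latter case the instance is infeasible.

Otherwise describe each group by $\min G$ and its two end positions in $\pi$. Count the groups with each description and form three-dimensional prefix sums, in $O(n^3)$ time. A group contains a nonempty set $Y$ exactly when it contains the first and last elements of $Y$ in $\pi$. So for $|Y|\le3$ we obtain

$$N_t(Y)=|\{G\in\Gamma:\min G\le t,\ Y\subseteq G\}|$$

in constant time. Inclusion–exclusion then decides membership in $\mathrm{Near}(t,r)$ and $\mathrm{Far}(t,r)$ in constant time.

Next set $f(i,c)=\infty$ in each of the following cases:

1. $c=y_j$ for some $j>i$.
2. For some $j>i$, either $i\preccurlyeq j$ and $c<y_j$, or $j\preccurlyeq i$ and $c>y_j$.
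3. $c$ lies between the lowest and the highest site of a group $G$ with $\min G>i$.

For case 3, keep only the largest value of $\min G$ for each pair (lowest site, highest site), and scan these $O(n^2)$ pairs for each $c$.

By (P) and Lemma 5, **it remains to find a cheapest planar labeling that has finite cost and satisfies (G2).**

## 3. Proof of Theorem 1

### Part (a)

We split at the leftmost site, following Benkert et al. [2].

A *cell* is a tuple $Q=(t,\sigma,a,\alpha,b,\beta)$. Here $a<b$ belong to $C\cup\{\pm\infty\}$ and are the ports of two bounding labels, whose heights are $\alpha$ and $\beta$. The site $t$ owns one of these labels: the lower one if $\sigma={\downarrow}$, in which case $\alpha=h_t$, and the upper one if $\sigma={\uparrow}$, in which case $\beta=h_t$. There are $O(dnm^2)$ cells. Put

$$X(Q)=\{s>t: a<y_s<b\}.$$

A *filling* of $Q$ is a planar labeling of $X(Q)$ of finite cost such that:

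- all its labels lie between $a+\alpha/2$ and $b-\beta/2$;
- its Cartesian tree satisfies (G2), where the root is given the parent $t$ on side $\sigma$.

Let $D(Q)$ be the minimum cost of a filling, with $D(Q)=0$ if $X(Q)=\emptyset$. The whole problem is one extra cell with $t=0$, $a=-\infty$, $b=\infty$ and arbitrary $\sigma,\alpha,\beta$.

Suppose $X(Q)\ne\emptyset$, and let $r=\min X(Q)$ be the *root* of $Q$. Given $t$ and $\sigma$, condition (G2) at $r$ forces one of the sets $\mathrm{Near}(t,r)$, $\mathrm{Far}(t,r)$ below $r$ and the other above $r$. Let $I(Q)$ be the set of candidates $c$ such that

- $a+(\alpha+h_r)/2\le c\le b-(\beta+h_r)/2$;
- $y_s<c$ for all $s\in X(Q)$ that are forced below $r$;
- $y_s>c$ for all $s\in X(Q)$ that are forced above $r$.

This is an interval of $C$. We claim that

$$
D(Q)=\min_{c\in I(Q)}\Big[D(r,{\uparrow},a,\alpha,c,h_r)+f(r,c)+D(r,{\downarrow},c,h_r,b,\beta)\Big].\tag{1}
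$$

Take a filling with $p_r=c$. By (P), the lower subtree of $r$ consists of the other sites of $X(Q)$ with $y_s<c$, and the upper subtree consists of those with $y_s>c$. Hence $c\in I(Q)$, and the two subtrees are fillings of the two cells in (1).

Conversely, take $c\in I(Q)$ with $f(r,c)<\infty$, and take fillings of those two cells. By case 1 of the preprocessing, they cover $X(Q)\setminus\{r\}$. All sites and ports of the first filling are below $c$, and all those of the second are above $c$. So together with $p_r=c$ they satisfy (P). The labels fit and do not overlap. Condition (G2) holds at $r$ because $c\in I(Q)$, and at all other nodes by the definition of a filling. This proves (1).

The root of a cell depends only on $(t,a,b)$. We tabulate it, together with $|X(Q)|$, by decreasing $t$ in $O(nm^2)$ time.

For each $(t,r,\sigma,b)$ we also tabulate the highest site under $b$ that is forced below $r$. If its ordinate is at most $a$, it imposes no further restriction on $c$. We build the symmetric table for $a$. These tables take $O(n^2m)$ time. Converting all the bounds to ranks in $C$ takes $O(dnm)$ time by merging. Afterwards $I(Q)$ is available in constant time.

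Now evaluate the cells by decreasing root, in $O(m)$ time each. An optimal labeling is recovered by backtracking. ∎

### Part (b)

If a cell arises in the recursive decomposition of a complete labeling, then exactly the sites of $X(Q)$ have their ports in $(a,b)$. Only $m-n$ candidates are unused, so

$$0\le |C\cap(a,b)|-|X(Q)|\le m-n.$$

We may give all other cells the value $\infty$. For fixed $(a,b)$, the size $|X(Q)|$ determines the root $r$. So only $O((m-n+1)m^2)$ triples $(a,b,r)$ remain.

For $d=1$, the bracket in (1) depends only on $(a,b,r)$ and $c$. For each triple, compute it for all $c$ and build a range-minimum structure, which takes $O(m)$ time and answers queries in constant time [7]. Each of the $O(nm^2)$ cells then needs one query. ∎

### Part (c)

An *open cell* $(t,\sigma,a,\alpha,j)$ has the site set $X=\{s>t:a<y_s\le y_j\}$. Its fillings are defined as before, but with no upper limit on the labels. Let $T$ be the least possible top edge of the highest label in a filling. Put $T=a+\alpha/2$ if $X=\emptyset$, and $T=\infty$ if there is no filling. There are $O(dn^2m)$ open cells, and the whole problem is one of them.

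Let $r=\min X$. Try each of the at most $n$ ways to split $X\setminus\{r\}$ by ordinate into a lower part $X^-$ and an upper part $X^+$ in accordance with (G2) at $r$. For each split:

1. Let $T^-=T(r,{\uparrow},a,\alpha,j^-)$, where $j^-$ is the highest site of $X^-$. If $X^-$ is empty, let $T^-=a+\alpha/2$.
2. Let $c$ be the lowest candidate that is above all sites of $X^-$ and satisfies $c\ge T^-+h_r/2$ and $f(r,c)<\infty$.
3. If $c$ exists and is below all sites of $X^+$, the split yields the value $T(r,{\downarrow},c,h_r,j)$.

As in (a), every finite value obtained belongs to a filling.

Conversely, take an optimal filling, with $p_r=c^*$, and consider its split. The candidate $c^*$ meets the conditions of step 2, so $c\le c^*$. Thus $c$ is below all sites of $X^+$, and the optimal filling restricted to $X^+$ is a filling of the open cell in step 3. So the least value obtained is $T$.

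The thresholds in step 2 come from $O(dm)$ possible top edges and $n$ site ordinates. The next allowed candidate for every $r$ and every threshold can be tabulated in $O(dnm)$ time. Each open cell then takes $O(n)$ time. ∎

### Part (d)

Let $h$ be the common height. Fix a root $r$ and put

$$A[a,c]=D(r,{\uparrow},a,h,c,h)+f(r,c),\qquad B[c,b]=D(r,{\downarrow},c,h,b,h).$$

Undefined and infinite entries are represented by a sufficiently large, polynomially bounded integer.

Divide $C$ into blocks of $g$ consecutive candidates. For each block, compute the $(\min,+)$ product of $A$ and $B$ with $c$ restricted to that block. In total this takes $O((m/g)^3)$ products of $g\times g$ matrices.

The interval $I(Q)$ consists of $O(m/g)$ whole blocks and $O(g)$ further candidates. Summing over all roots and cells, the time is

$$O\big(nm^3g^{-\varepsilon}+nm^2(g+m/g)\big).$$

Take $g=\lceil m^{1/(1+\varepsilon)}\rceil$. ∎

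## 4. Proof of Theorem 2

We extend the discretization of Fink and Suri [8] and of [1] to arbitrary heights. Let

$$Z=\{0,H\}\cup\{y_j,\ y_j-\gamma,\ y_j+\gamma: 1\le j\le n\},$$

and let $\eta_1,\dots,\eta_d$ be the distinct heights.

**Lemma 6.** Every admissible sliding labeling can be replaced by one of no greater cost in which each port has the form $z+\frac12\sum_{l=1}^d k_l\eta_l$, with $z\in Z$ and integers $|k_l|\le2n$.

*Proof.* Consider the polytope of vectors $p\in[0,H]^n$ that satisfy:

- $p_j-p_i\ge(h_i+h_j)/2$ whenever $j$ directly follows $i$ in the given word;
- for $i<j$, whichever of $p_i\le y_j-\gamma$ and $p_i\ge y_j+\gamma$ holds in the given labeling;
- $p_i\le y_i$, $p_i=y_i$ or $p_i\ge y_i$, according as the given port is below, at or above $y_i$.

The polytope contains the given labeling. Each of its points has the same word and satisfies (P), so it is admissible. No point has more bends than the given labeling, and the total length is an affine function on the polytope. So some vertex is at least as good as the given labeling.

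At a vertex, every maximal run of touching labels has a port in $Z$. Otherwise the run could be shifted slightly in both directions. The other ports of the run are reached from that one in fewer than $n$ steps of the form $\pm(h_i+h_j)/2$. ∎

Take the numbers from Lemma 6 that lie in $[0,H]$ as fixed candidates. Set $f(i,c)=\infty$ whenever $c$ violates the clearance for $i$.

For constant $d$ there are $m=O(n^{d+1})$ candidates. For integer data, all candidates lie in $\frac12\mathbb Z+\{0,\pm\gamma\}$, so $m=O(H)$. Parts (a) and (c) of Theorem 1 give the stated bounds.

Finally, drop the clearance requirement. Every planar labeling has some positive clearance. So feasibility and the minimum number of bends are unchanged if we impose a sufficiently small $\gamma>0$. For these two problems the algorithms use coordinates only in comparisons between numbers of the form $x+k\gamma$ with bounded integer $k$. We treat $\gamma$ as an infinitesimal and compare the pairs $(x,k)$ lexicographically. ∎

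## 5. Proof of Theorem 3

Planarity depends only on the order of the $x$-coordinates, so we place site $i$ at $x=i$ and keep the original costs. Extend the horizontal part of every leader to infinity. A leader $\lambda$ has site $x_\lambda$ and port ordinate $p_\lambda$, and is a *left* or a *right* leader. We consider only leaders that pass through no other site. There are $O(nm)$ of them.

For a large $M$, add four sentinel sites. Each has just one possible leader, which is straight:

- right leaders $\rho_\bot$ from $(0,-M)$ and $\rho_\top$ from $(-1,M)$;
- left leaders $\ell_\bot$ from $(n+1,-M-1)$ and $\ell_\top$ from $(n+2,M+1)$.

Sentinels have cost and height zero and belong to no group.

### Turning the constraints into weights

We use the standard connection between consecutive ones and Hamming distance; see for example [9]. Let $\delta(i,j)$ be the number of groups that contain exactly one of $i,j$.

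Concatenating the two words of an admissible labeling gives an order in which all groups are intervals. So we may assume that the order $\pi$ of Section 2 exists, and then

$$\delta(i,j)=N_n(\{i\})+N_n(\{j\})-2N_n(\{i,j\}).$$

For a labeling, let $\Delta$ be the sum of $\delta$ over all pairs of consecutive labels on either side, sentinels included. Each maximal run of members of a group contributes exactly 2. So $\Delta\ge2|\Gamma|$, with equality exactly when all groups are respected.

If the groups are respected, two members $i<j$ of a group are on the same side. By (P) and its mirror image, an ordering constraint between them is then enforced by forbidding some right leaders of $i$ and some left leaders of $j$.

It therefore suffices to find a planar labeling without forbidden leaders whose *weight* $(\Delta,\text{cost})$ is lexicographically smallest.

### Pockets

Let $\lambda,\mu$ be right leaders with $p_\lambda<p_\mu$, and let $t$ be a site. The *pocket* $R(\lambda,\mu,t)$ is the open region $\{x>t,\ p_\lambda<y<p_\mu\}$. For left leaders, use $x<t$ instead.

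A *filling* of a pocket gives its sites pairwise disjoint leaders inside the pocket, so that consecutive labels in the resulting sequence $\lambda,\dots,\mu$ do not overlap. Its weight consists of the sum of $\delta$ along this sequence and the cost of the leaders inside the pocket. Let $W(\lambda,\mu,t)$ be the minimum weight.

For a pocket without sites, $W=(\delta(x_\lambda,x_\mu),0)$, or $W=\infty$ if the two labels overlap. Otherwise let $r$ be its site nearest to the line $x=t$. By (P),

$$W(\lambda,\mu,t)=\min_\nu\big[W(\lambda,\nu,r)+(0,f(\nu))+W(\nu,\mu,r)\big],$$

where $\nu$ ranges over the leaders of $r$ inside the pocket. There are $O(n^3m^2)$ pockets, so all values take $O(n^3m^3)$ time.

### Cuts and moves

We sweep the box from bottom to top with three-segment curves. Separating curves of this kind also underlie the unconstrained two-sided algorithm of [2].

A *cut* $\kappa=(\ell,\rho,\xi)$ consists of a left leader $\ell$, a right leader $\rho$ and a number $\xi\in\mathbb Z+\frac12$ with $x_\rho<\xi<x_\ell$. We require $a=p_\ell$ and $b=p_\rho$ to differ. We identify the cut with the curve that comes from the left at height $a$, runs vertically along $x=\xi$, and leaves to the right at height $b$. "Above" and "below" refer to the two open regions that it bounds.

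We define the moves from a cut with $a<b$. The moves for $a>b$ are their mirror images. Let $t=\xi-\frac12$, which is a site. In the table, $\nu$ is a leader with port $c$.

| Move | Condition | Next cut $\kappa'$ | Pocket $R$ |
|---|---|---|---|
| 0 | $t\ne x_\rho$, $y_t\notin(a,b)$ | $(\ell,\rho,t-\frac12)$ | none |
| 1 | $t\ne x_\rho$, $y_t\in(a,b)$; $\nu$ left, $x_\nu=t$, $a<c<b$ | $(\nu,\rho,t-\frac12)$ | $R(\ell,\nu,t)$ |
| 2 | $t=x_\rho$; $\nu$ left, $x_\nu>t$, $c>b$ | $(\nu,\rho,t+\frac12)$ | $R(\ell,\nu,t)$ |
| 3 | $t=x_\rho$; $\nu$ right, $x_\nu<t$, $c>b$ | $(\ell,\nu,t-\frac12)$ | $R(\rho,\nu,t)$ |

Move 0 is always *legal* and has weight zero. In moves 1–3, call $\nu$ the *new* leader and the leader it replaces the *old* one. Such a move is legal if:

- $\ell,\rho,\nu$ are pairwise disjoint and avoid $R$;
- the new leader lies above $\kappa$, and the old leader lies below $\kappa'$.

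Its weight is $W(R)+(0,f(\nu))$.

Three facts can be read off the table.

- **(F1)** The region below $\kappa'$ contains the region below $\kappa$.
- **(F2)** The pocket lies above $\kappa$ and below $\kappa'$.
- **(F3)** Call a site *swept* if it is below $\kappa'$ but not below $\kappa$. Move 0 sweeps no site. In the other moves, a swept site either lies in $R$ or is $t$, which is the site of $\nu$ or $\rho$. Here we use that no leader passes through another site.

The legal moves form an acyclic graph, because moves 1–3 increase $a+b$, while move 0 keeps both leaders and shifts $\xi$ in a fixed direction.

There are $O(n^3m^2)$ cuts, each with $O(m)$ moves of types 0 and 1. Only $O(n^2m^2)$ cuts have $t=x_\rho$, and each of these has $O(nm)$ moves. Legality is tested in constant time. So in $O(n^3m^3)$ time we can find a lightest path from the initial cut $(\ell_\bot,\rho_\bot,\frac12)$ to a *final* cut, meaning one of the form $(\ell_\top,\rho_\top,\xi)$. The next two lemmas show that this solves the problem.

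**Lemma 7.** A path from the initial cut to a final cut, together with fillings of its pockets, defines a planar labeling. Its weight is the total weight of the fillings plus the cost of the new leaders.

*Proof.* A leader of a cut is introduced as a new leader and retired as an old one. The bottom sentinels are present from the start, and the top sentinels are never retired. A leader in a pocket is introduced and retired in the same move.

Take two leaders chosen along the path. Suppose one is retired in an earlier move than the one that introduces the other. Then a cut separates them, by legality, (F1) and (F2). Otherwise, either they are the two bottom sentinels or both take part in the move that introduces the later one. In the latter case they are disjoint by legality or by the definition of a filling.

So all chosen leaders are pairwise disjoint, and in particular no site gets two leaders. Every original site is above the initial cut and below the final cut. It is therefore swept, and by (F3) it gets a leader.

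On each side, the sequences of the successive pockets concatenate to the word of that side. Hence the labels do not overlap and the weights add up as stated. ∎

**Lemma 8.** Every planar labeling arises in this way.

*Proof.* Fix a planar labeling, including the sentinels. Call a cut *clean* if its two leaders belong to the labeling and no other leader of the labeling meets it. The initial cut is clean.

We show that every clean non-final cut $\kappa$ has a legal move to a clean cut, whose pocket (if any) is filled by the labeling. By acyclicity, repeating this reaches a final cut. By Lemma 7 the path then uses one leader for every site, so it defines the given labeling.

First, the higher leader of $\kappa$ is not $\ell_\top$. If it were, the vertical part of $\kappa$ would meet $\rho_\top$, so cleanness would make $\kappa$ final. Hence the upward ray from the bend of the higher leader meets another leader, at the latest $\ell_\top$. The rest of the argument is symmetric, so assume $a<b$.

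All vertical segments of leaders lie at distinct integer abscissae. This has two consequences:

1. A leader that contains one of the points $(t\pm\frac12,y)$ also contains $(t,y)$.
2. A leader that contains $(t,y)$, other than the leader of site $t$, contains both of these points.

By 2 and cleanness, only the leader of $t$ can meet $\{t\}\times(a,b)$. There are three cases.

- **$t\ne x_\rho$ and $y_t\notin(a,b)$.** The leader of $t$ cannot cross $\ell$ or $\rho$, so it avoids the strip $a\le y\le b$. By 1, move 0 leads to a clean cut, and we are done.
- **$t\ne x_\rho$ and $y_t\in(a,b)$.** The leader $\nu$ of $t$ has its port in $(a,b)$. It avoids $\kappa$, so it goes left. Take move 1.
- **$t=x_\rho$.** Let $\nu$ be the first leader other than $\rho$ met by the upward ray from $(t,b)$. It is met on its horizontal part, at a height $c>b$. Only $\rho$ meets $\{t\}\times(a,c)$. Take move 2 or 3 according to the side of $\nu$.

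It remains to check moves 1–3.

*The next cut is clean.* Its horizontal parts lie on its own leaders. By 1, only $\ell,\rho,\nu$ can meet its vertical part. The old leader does not: in moves 1 and 2 it passes underneath at height $a$, and in move 3 it lies in $x\ge t$.

*The old and new leaders are on the correct sides.* The old leader is connected, avoids $\kappa'$, and has its far end below $\kappa'$. So it lies below $\kappa'$. Likewise the new leader lies above $\kappa$.

*The three leaders avoid $R$.* The old and new leaders have their horizontal parts on the lines bounding $R$, and their vertical parts outside the $x$-range of $R$. In move 2 the third leader lies in $x\ge t$. In moves 1 and 3 its horizontal part is outside the $y$-range of $R$, and its vertical part cannot enter $R$ without crossing the old or the new leader. So the move is legal.

*The labeling fills $R$.* The boundary of $R$ consists of parts of the old and new leaders and of an open segment on $x=t$ that only the leader of $t$ meets. So the leader of every site in $R$ stays inside $R$. ∎

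This proves Theorem 3.

## 6. Proof of Theorem 4

Membership in NP is clear. In both reductions all labels have height 1, and the candidates have distinct integer ordinates. There are as many candidates as sites, so every candidate is used. Sites have distinct coordinates, and a site and a candidate share an ordinate only where stated.

### Constraints that apply on the same side

We reduce from Positive 1-in-3-SAT, which is NP-complete [10]. The encoding of variables and clauses follows [1]. The new part is a separating gadget that needs no groups.

From left to right, the sites are: left pins, wall sites, ordinary sites, right pins.

*Pins.* A right pin has a right candidate at its own height. A leader to this candidate from any site further left would pass through the pin. By induction from the rightmost site, every right pin uses its own candidate. Left pins are symmetric.

*Walls.* A wall at height $y$ consists of:

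- a wall site $w$ and a right candidate, both at height $y$;
- two right pins at heights $y\pm1$;
- two left pins at heights $y\pm2$.

No other candidate lies in $[y-2,y+2]$. For each upper pin $z$ and each lower pin $z'$ of the wall, impose $z\preccurlyeq w\preccurlyeq z'$ and $z\preccurlyeq z'$.

On either side, the port of $w$ must lie between the two pins of that side. So $w$ takes the right candidate at height $y$, which satisfies all constraints of the wall. No leader of an ordinary site can then cross height $y$.

*Rooms.* The walls divide the box into horizontal rooms. Each room contains equally many ordinary sites and candidates for them. Its left candidates lie below its ordinary sites, and its right candidates lie above them.

Every choice of sides that matches the numbers of candidates can be realized. The right-going sites, from left to right, take the right candidates from top to bottom. The left-going sites, from right to left, take the left candidates from bottom to top. Each side is planar by (P). The horizontal parts on either side lie outside the height range of the room's leaders on the other side, so the two sides do not cross.

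*The formula.* Each variable $x$ gets a room with two sites $s_x,s'_x$ and one candidate on each side. Each clause gets a room with one site for each of its three variables, one left candidate and two right candidates. All variable rooms lie below all clause rooms. Impose $s_x\preccurlyeq o$ for every clause site $o$ that represents $x$. Together with the wall constraints and the reflexive pairs, this is a partial order.

The port of $s_x$ is always lower than that of $o$. So the constraint $s_x\preccurlyeq o$ holds exactly when the two sites use different sides. Call $x$ true if $s_x$ goes right. Each clause room has exactly one left candidate, so an admissible labeling exists if and only if some assignment makes exactly one variable of each clause true.

### Constraints that apply across sides

We reduce from Clique [10]. Let $(V,E)$ be a graph and $k$ the target size, and put $K=\binom k2$. We may assume $k\le|V|$ and $K\le|E|$.

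All sites lie in one horizontal band. From left to right they are: the vertices, two sites $w,w'$ with $y_w<y_{w'}$, and the edges. From top to bottom, the candidates are:

- above the band: one right, then $k$ left, then $K$ right;
- below the band: $|V|-k$ left, then $|E|-K$ right, then one more right.

Impose $w\preccurlyeq s\preccurlyeq w'$ for all sites $s$, and $v\preccurlyeq e$ whenever $v$ is an endpoint of $e$. This defines a partial order.

In an admissible labeling, $w$ takes the top candidate and $w'$ takes the bottom one. Their vertical segments together cover all heights in between. So all vertices go left and all edges go right. The endpoints of the $K$ edges labeled above the band must also be labeled above it. Only $k$ vertices are labeled there, so they form a clique.

Conversely, given a clique, give $w$ and $w'$ the two extreme candidates. Label the vertices on the left and the edges on the right, those of the clique above the band and all others below it. Within each of these four classes, let sites farther from their side take candidates farther from the band. The labeling is planar by (P) and its mirror image, and it satisfies every constraint. ∎
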